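\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wick}[1]{{:}#1{:}}

\title{Exponential suppression of soliton--antisoliton pair production at all collision energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an upper bound on the probability of creating a topological soliton--antisoliton pair in a collision of $N$ particles. We work in continuum $(1+1)$--dimensional scalar theories with polynomial potentials and small coupling $g$. The bound applies to every $N$--particle initial state, hence to all energies, and covers $N=2$ directly. If the potential is quadratic near the initial vacuum up to terms of order $\phi^8$, the suppression exponent at small $g^2N$ exceeds an explicit positive constant. This constant does not depend on the duration of the process, up to times $g^{-4+\delta}$. For $V=\phi^2(1-\phi^6)^2/2$ the two--particle probability is below $\exp(-0.40/g^2)$. For other potentials we obtain a positive exponent at every fixed duration. The method is to dominate real--time Feynman graphs by the moments of an auxiliary Gaussian field.
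\end{abstract}

\tableofcontents

\section{Introduction}

Whether a few energetic particles can turn into a large classical object is an old question of weakly coupled field theory. It arises for baryon number violation, for induced decay of a false vacuum and for topological solitons. A soliton of mass $M_S\sim m/g^2$ is made of about $1/g^2$ quanta of mass $m$, and Drukier and Nussinov~\cite{DN} argued on this ground that its pair production is exponentially rare. For $N$ particles colliding at energy $E$ one writes the inclusive probability as
\begin{equation}
\label{eq:F}
{\cal P}_N(E)\sim \e^{-F_N(E)/g^2}\;.
\end{equation}
The expectation is that $F_N(E)$ stays away from zero at $N\ll 1/g^2$, however large the energy is.

The most detailed evidence is due to Demidov and Levkov~\cite{DL11,DL}. They related the process to induced false vacuum decay and solved the resulting saddle--point equations numerically for one $(1+1)$--dimensional potential, at $g^2N\gtrsim 1$ and $g^2E\lesssim 14$. They reached the two--particle exponent by extrapolating to $g^2N=0$ and invoking the Rubakov--Son--Tinyakov conjecture~\cite{RST}. For false vacuum decay the same authors argued that the exponent becomes constant above a certain energy~\cite{DLhigh}. Further support comes from unitarity arguments~\cite{unitarity} and from numerical results on multiparticle production~\cite{DFL}. Work on soliton form factors~\cite{PR,MPR} addresses the exclusive channel.

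These results do not prove the suppression. A saddle--point calculation follows one branch of solutions and cannot exclude a less suppressed one, and the step to $N=2$ is conjectural. To our knowledge no rigorous inequality for the probability~\eqref{eq:F} has been published in a continuum field theory with solitons.

In this paper we obtain such an inequality. We start from an idea of Bachas~\cite{Bachas}, who used it for the anharmonic oscillator. A transition which needs very many quanta is absent from the low orders of perturbation theory, so its amplitude is bounded by the remainder of the series. Bachas pointed out that the extension to field theory requires control of large orders deep in the Minkowski region. The standard large--order estimates~\cite{Lipatov} are Euclidean and rely on a positive measure, which real--time graphs lack.

We restore positivity as follows. In two dimensions the modulus of the propagator lies below a kernel $Q$ which is both pointwise positive and positive definite. The sum of all real--time graphs of a given order is then bounded by a moment of a real Gaussian field with covariance $Q$. The growth of these moments is governed by operator norms of $Q$. In light--cone coordinates $Q$ is bounded by a product of two one--dimensional Riesz kernels, and the norms follow from the sharp Hardy--Littlewood--Sobolev inequality~\cite{Lieb}. For vertices with eight or more legs they do not depend on the spacetime volume. This last step is a relative of the Strichartz estimates~\cite{Strichartz}.

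Our main result is the inequality
\begin{equation}
\label{eq:intro}
F_N(E)\;\geq\; \frac{r^2}{2}\tanh\frac{\theta}{4}-2{\cal W}(r)-\theta g^2N
\qquad\mbox{for all}\quad r,\,\theta>0\;,
\end{equation}
where ${\cal W}$ is an explicit polynomial built from the Taylor coefficients of the potential. The right--hand side does not contain $E$. We call a potential \emph{flat} if $V=m^2\phi^2/2+O(\phi^8)$ near the initial vacuum. For flat potentials the bound is also independent of the duration of the process, and it is positive at small $g^2N$. This class idealizes the choice made in Ref.~\cite{DL}, where the potential was taken almost quadratic near the vacuum so that the incoming waves would be free. In an explicit example we find ${\cal P}_2<\e^{-M_S/m}$ at all energies.

The result has limits. We bound the exponent but do not compute it. The duration may grow almost as $g^{-4}$, but it is not infinite at fixed $g$. For potentials which are not flat, the $\phi^4$ theory among them, our exponent is positive at every fixed duration but decreases with it.

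The precise statement is given in Sec.~\ref{sec:bound} and proved in Sec.~\ref{sec:proof}. In Sec.~\ref{sec:results} we apply it to particular models, and Sec.~\ref{sec:concl} lists the open questions. The Appendices contain the technical estimates.

\section{The probability and the bound}
\label{sec:bound}

We use units $m=1$, place the initial vacuum at $\phi=0$ and consider
\begin{equation}
S=\frac1{g^2}\int dt\,dx\left[\frac12(\partial_\mu\phi)^2-V(\phi)\right],\qquad
V=\frac{\phi^2}{2}+\sum_{j=1}^{d}u_j\phi^j\;.
\end{equation}
Here $d\geq4$ is even and $u_d>0$. The coefficients may depend on $g$, provided they stay bounded. At tree level $u_1=u_2=0$; we keep these terms to allow for finite counterterms. Solitons exist if $V$ has another vacuum $\phi_+$ degenerate with $\phi=0$.

In the interaction picture $\phi=g\hat\varphi$, where $\hat\varphi$ is the canonical free field of unit mass. The interaction Hamiltonian is
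\begin{equation}
\label{eq:H}
H_I(t)=\sum_jH_j(t)\;,\qquad
H_j(t)=g^{j-2}u_j\,\lambda(t)\int dx\;h(x)\,\wick{\hat\varphi^j(t,x)}\;.
\end{equation}
There is no ultraviolet cutoff. The process lasts from $t=0$ to $t=t_f$. The function $\lambda(t)\in[0,1]$ is piecewise constant with finitely many steps and otherwise arbitrary. One may set $\lambda\equiv1$, or switch the interaction on slowly to dress the particles before they collide. The smooth function $h(x)\in[0,1]$ vanishes at $|x|\geq L$ and equals one at $|x|\leq L-1$. We assume $1\leq t_f\leq L$ and denote
\[
\Lambda=[0,t_f]\times[-L,L]\;,\qquad \Omega=2Lt_f\;.
\]

We use two standard facts about this model~\cite{GJ}. First, at constant $\lambda$ the full Hamiltonian is essentially self--adjoint on the intersection of the domains of its free and interaction parts. This defines the unitary evolution operator ${\cal U}(t,t')$. Second, the evolution over time $t$ of an observable localized in an interval depends on $h$ only within distance $|t|$ of that interval. Hence measurements at $t=t_f$ and $|x|<L-1-t_f$ give exactly the results of the translation--invariant theory with $h\equiv1$.

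To specify the final states, fix $v>0$ and $\ell\geq1$ and divide the line into cells of length $\ell$. The averages of $\phi(t_f,x)$ over the cells commute. Let $\Pi$ project onto the configurations in which at least one cell inside $[-L,L]$ has an average of modulus $v$ or larger. At $v=|\phi_+|/2$ this counts every soliton--antisoliton pair whose separation exceeds $2\ell$ by a few soliton widths, together with any accompanying radiation.

As in Ref.~\cite{DL}, the initial states are Fock states over the vacuum $\phi=0$. Let $P_N$ project onto those with at most $N$ particles. We study
\begin{equation}
\label{eq:P}
{\cal P}_N=\left\|\Pi\;{\cal U}(t_f,0)\,P_N\right\|^2\;,
\end{equation}
which is the production probability maximized over all such states, whatever their energy.\footnote{Ref.~\cite{DL} sums over the initial states. A fixed box holds only $\e^{O(1/g)}$ states of energy $O(1/g^2)$, so the summation does not affect the exponent.}

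The bound involves the polynomial
\begin{equation}
\label{eq:W}
{\cal W}(r)=\sum_{j=1}^d|u_j|\,(\sigma_jr)^j\;,
\end{equation}
where
\begin{equation}
\label{eq:sigma}
\sigma_j^2=2^{-2/j}c_jB_j^2\quad\mbox{at}\;\;j\geq8\;,\qquad\quad
\sigma_j=\Omega^{1/j-1/8}\sigma_8\quad\mbox{at}\;\;j<8\;,
\end{equation}
and the constants are
\begin{gather}
\label{eq:B}
B_j=\pi^{2/j-1/2}\,\frac{\Gamma(1/2-1/j)}{\Gamma(1-1/j)}\;,\\
\label{eq:c}
c_8=\frac1{\sqrt{8\pi}}\;,\qquad
c_j=\frac{25j}{128\pi}\left(\frac\pi8\right)^{4/j}\exp\left(\frac{128}{25j}-1\right)\quad\mbox{at}\;\;j>8\;.
\end{gather}

\medskip\noindent{\bf Theorem.} {\it Fix $r,\theta,\delta>0$, and let $v^2\ell\geq4r^2$. Then, as $g\to0$,
\begin{equation}
\label{eq:main}
{\cal P}_N\leq\exp\left\{-\frac{{\cal F}-o(1)}{g^2}\right\},\qquad
{\cal F}=\frac{r^2}{2}\tanh\frac\theta4-2{\cal W}(r)-\theta g^2N\;.
\end{equation}
The term $o(1)$ is uniform in $N$, $\lambda$, $h$ and in $1\leq t_f\leq L\leq g^{-4+\delta}$.}
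\medskip

The condition on $\ell$ only asks the produced solitons to be sufficiently far apart. A saddle--point calculation sends $g\to0$ first and $t_f,L\to\infty$ afterwards. The Theorem covers this order of limits, so for flat potentials the exponent defined in that way obeys Eq.~\eqref{eq:intro}.

\section{Large orders in real time}
\label{sec:proof}

There is nothing to prove at ${\cal F}\leq0$. We therefore assume ${\cal F}>0$. Since $\tanh(\theta/4)\leq\theta/4$, this implies
\begin{equation}
\label{eq:Nsmall}
g^2N<r^2/8\;.
\end{equation}
Below $C$ denotes constants independent of $g$, $N$, $\lambda$, $h$, $t_f$ and $L$.

\subsection{Truncating the Dyson series}

We order the Dyson series by the total number of field operators. Set $D_0=1$ and
\begin{equation}
\label{eq:D}
D_n(t)=\sum_{k\geq1}\frac{(-i)^k}{k!}\sum_{j_1+\dots+j_k=n}\;\int_0^tdt_1\dots dt_k\;
{\rm T}\left\{H_{j_1}(t_1)\dots H_{j_k}(t_k)\right\}.
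\end{equation}
The sum is finite, and $D_n$ creates at most $n$ particles. For a normalized state $\Psi=P_N\Psi$ define
\[
\Psi_J(t)=\sum_{n<J}D_n(t)\Psi\;,
\]
where $J=O(g^{-2})$ will be chosen later. Differentiating ${\cal U}(t_f,t)\Psi_J(t)$ and using $\partial_tD_n=-i\sum_jH_jD_{n-j}$, one obtains the exact remainder
\begin{equation}
\label{eq:R}
{\cal R}\equiv{\cal U}(t_f,0)\Psi-\Psi_J(t_f)
=-i\sum_{\substack{n,\,j\\ n<J\leq n+j}}\int_0^{t_f}dt\;{\cal U}(t_f,t)\,H_j(t)\,D_n(t)\Psi\;.
\end{equation}
In Appendix~\ref{app:op} we justify the differentiation and show that $\|H_jP_{N+J}\|\leq g^{-C}$ at small $g$. The full evolution operator in Eq.~\eqref{eq:R} is unitary, so
\begin{equation}
\label{eq:Rnorm}
\|{\cal R}\|\leq g^{-C}\max_{J-d\leq n<J}\;\sup_{t\leq t_f}\|D_n(t)P_N\|\;.
\end{equation}
Only perturbative quantities remain on the right--hand side.

\subsection{Removing the initial state}

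We bring $D_n$ to normal order,
\[
D_n=\sum_{l+i\leq n}\frac{1}{\sqrt{l!\,i!}}\int dp\,dk\;w_{li}(p;k)\;
a^\dag_{p_1}\dots a^\dag_{p_l}\,a_{k_1}\dots a_{k_i}\;,
\]
with kernels symmetric in each group of momenta. By the Cauchy--Schwarz inequality, the term $(l,i)$ acts on states with $N'$ particles with norm at most
\begin{equation}
\label{eq:Ntau}
\left[\binom{N'}{i}\binom{N'-i+l}{l}\right]^{1/2}\|w_{li}\|_2\;.
\end{equation}
It maps different $N'$ to orthogonal subspaces. For any $\beta>0$ the binomial theorem gives
\[
\binom{N'}{i}\leq\beta^i(1+1/\beta)^{N'}\;,\qquad
\binom{N'-i+l}{l}\leq(1+\beta)^l(1+1/\beta)^{N'-i}\;.
\]
We choose $(1+1/\beta)^2=\e^\theta$. There are at most $(n+1)^2$ pairs $(l,i)$, hence
\begin{equation}
\label{eq:Sigma}
\|D_nP_N\|^2\leq(n+1)^2\,\e^{\theta N}\,\Sigma_n\;,\qquad
\Sigma_n=\sum_{l,i}(1+\beta)^l\beta^i\,\|w_{li}\|_2^2\;.
\end{equation}
The momenta of the initial particles no longer appear. This is why the final bound is uniform in energy.

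The quantity $\Sigma_n$ is a sum of vacuum graphs. Indeed, write $z=(t,x)$ and apply Wick's theorem,
\[
D_n=\sum_{q}\frac1{q!}\int f_q(z_1,\dots,z_q)\,\wick{\hat\varphi(z_1)\dots\hat\varphi(z_q)}\;,
\]
where the symmetric distribution $f_q$ collects the Feynman graphs with $q$ uncontracted legs. The kernel $w_{li}$ is $(l!\,i!)^{-1/2}$ times $f_{l+i}$ integrated against $l$ outgoing and $i$ incoming mode functions. In $\|w_{li}\|_2^2$ the momentum integrals produce $l$ factors of the Wightman function $\Delta(z-z')=\langle0|\hat\varphi(z)\hat\varphi(z')|0\rangle$ and $i$ factors of its conjugate. Summing over $l+i=q$, we find
\begin{equation}
\label{eq:graphs}
\Sigma_n=\sum_q\frac1{q!}\int f_q^*(z)\,f_q(z')\prod_{b=1}^q
\Big[(1+\beta)\Delta(z_b-z_b')+\beta\Delta^*(z_b-z_b')\Big]\;.
\end{equation}
Thus one takes the vertices of $D_n$ and of $D_n^\dag$ and pairs their $2n$ legs in all ways, never joining two legs of the same vertex. A line inside one of the two copies carries the Feynman propagator or its conjugate, which has modulus $|\Delta|$. A line between the copies carries the bracket in Eq.~\eqref{eq:graphs}. Each of the $n$ lines is therefore bounded by $\gamma|\Delta|$, where
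\begin{equation}
\gamma=1+2\beta=\coth(\theta/4)\;.
\end{equation}

\subsection{The Gaussian majorant}

In Appendix~\ref{app:Q} we construct a kernel $Q(z)$ with three properties.
\begin{enumerate}
\item[(a)] $|\Delta(z)|\leq Q(z)$.
\item[(b)] $Q$ is the increasing limit, as $\eta\to0$, of continuous, nonnegative and positive definite kernels $Q_\eta$.
\item[(c)] For real $f$ supported in $\Lambda$ and $1/j+1/j'=1$,
\begin{equation}
\label{eq:norm}
\int d^2z\,d^2z'\;f(z)\,Q(z-z')\,f(z')\leq\sigma_j^2\,\|f\|_{j'}^2\;.
\end{equation}
\end{enumerate}

By (b), there is a real Gaussian random field $\varphi_\eta$ on $\Lambda$ with covariance $Q_\eta$. Denote averages over it by $\langle\cdot\rangle$, its Wick powers by $\wick{\varphi_\eta^j}$, and set
\begin{equation}
X_j^\eta=\int_\Lambda d^2z\;\wick{\varphi_\eta^j(z)}\;,\qquad
Y_n^\eta=\sum_{k\geq1}\frac1{k!}\sum_{j_1+\dots+j_k=n}\;\prod_{b=1}^kg^{j_b-2}|u_{j_b}|\,X_{j_b}^\eta\;.
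\end{equation}
The average $\langle(Y^\eta_n)^2\rangle$ consists of the same pairings as $\Sigma_n$, with the same combinatorial factors. Its lines carry $Q_\eta$, and all its terms are nonnegative. Property (a) and monotone convergence give
\begin{equation}
\label{eq:major}
\Sigma_n\leq\gamma^n\lim_{\eta\to0}\big\langle(Y_n^\eta)^2\big\rangle\;.
\end{equation}

For a random variable write $\|X\|_p=\langle|X|^p\rangle^{1/p}$. In Appendix~\ref{app:mom} we deduce from (c) that, when $g^2n$ tends to a positive constant and $L\leq g^{-4+\delta}$,
\begin{equation}
\label{eq:moment}
\|X_j^\eta\|_{2n/j}\leq\left(\frac{\sigma_j\varrho}{g}\right)^j\;,\qquad
\varrho=g\sqrt{2n/\e}\;\big(1+o(1)\big)\;,
\end{equation}
uniformly in small $\eta$. Since $\sum_bj_b/2n=1/2$, H\"older's inequality bounds the $L^2$ norm of each product in $Y_n^\eta$ by the product of the norms~\eqref{eq:moment}. Each product contains exactly $n$ powers of $\varrho$. We extract the factor $(\varrho/r)^n$ and then drop the constraint $\sum_bj_b=n$:
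\begin{equation}
\label{eq:Y}
\|Y_n^\eta\|_2\leq\left(\frac\varrho r\right)^n\sum_{k\geq1}\frac1{k!}\left[\frac{{\cal W}(r)}{g^2}\right]^k
\leq\left(\frac\varrho r\right)^n\e^{{\cal W}(r)/g^2}\;.
\end{equation}

\subsection{Choosing the order}

Equations \eqref{eq:Sigma}, \eqref{eq:major} and \eqref{eq:Y} combine into the real--time large--order bound
\begin{equation}
\label{eq:large}
\|D_n(t)P_N\|^2\leq(n+1)^2\,\e^{\theta N+2{\cal W}(r)/g^2}
\left[\frac{2\gamma g^2n}{\e\,r^2}\big(1+o(1)\big)\right]^n\;.
\end{equation}
We truncate the series where the last factor is smallest,
\[
J=\left\lceil\frac{r^2}{2\gamma g^2}\right\rceil\;.
\]
At $J-d\leq n<J$ this factor equals $\exp\{-[r^2/2\gamma-o(1)]/g^2\}$. Then Eq.~\eqref{eq:Rnorm} gives
\begin{equation}
\label{eq:Rfinal}
\|{\cal R}\|^2\leq\exp\left\{-\frac{{\cal F}-o(1)}{g^2}\right\}\;.
\end{equation}

\subsection{Solitons in the truncated series}

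It remains to show that $\Psi_J$ has too few quanta to form a soliton pair. By Eq.~\eqref{eq:Nsmall} their number is at most
\[
N_*=N+J\leq\frac{5r^2}{8g^2}+1\;.
\]
The average of $\hat\varphi(t_f,x)$ over one cell equals $\varsigma(\hat b+\hat b^\dag)$, where $\hat b$ annihilates a normalized mode. Since $\omega_k\geq1$, the Parseval identity gives $\varsigma^2\leq1/2\ell$. For a normalized state $\Phi=P_{N_*}\Phi$ one has $\|\hat b^{\,k}\Phi\|\leq N_*^{k/2}$, and therefore
\[
\langle\Phi|\e^{\mu(\hat b+\hat b^\dag)}|\Phi\rangle
=\e^{\mu^2/2}\,\|\e^{\mu\hat b}\Phi\|^2\leq\e^{\mu^2/2+2|\mu|\sqrt{N_*}}\;.
\]
By Chebyshev's inequality, $|\hat b+\hat b^\dag|$ reaches $y>2\sqrt{N_*}$ with probability at most $2\exp\{-(y-2\sqrt{N_*})^2/2\}$.

The threshold $v$ corresponds to $y=v/g\varsigma\geq\sqrt8\,r/g$. As $\sqrt8-\sqrt{5/2}>1$, we have $y-2\sqrt{N_*}\geq r/g$ at small $g$. Summing over at most $2L$ cells, we obtain
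\[
\|\Pi\Psi_J(t_f)\|^2\leq4L\,\e^{-r^2/2g^2}\,\|\Psi_J(t_f)\|^2\;.
\]
Finally, $\|\Psi_J(t_f)\|\leq1+\|{\cal R}\|$, so that
\begin{equation}
\|\Pi\,{\cal U}(t_f,0)\Psi\|\leq\|{\cal R}\|+2\sqrt L\,\e^{-r^2/4g^2}\big(1+\|{\cal R}\|\big)\;.
\end{equation}
Together with Eq.~\eqref{eq:Rfinal} and $0<{\cal F}<r^2/2$, this proves the Theorem.

\section{Results for the suppression exponent}
\label{sec:results}

\subsection{Flat potentials}

Let $u_1=\dots=u_7=0$. Then ${\cal W}(r)=O(r^8)$ does not depend on $t_f$ and $L$. Taking $\theta=1$ and sufficiently small $r$ in Eq.~\eqref{eq:main}, we find a constant $F_*>0$ such that
\begin{equation}
F_N(E)\geq F_*-g^2N\qquad\mbox{at all }E\;.
\end{equation}
Thus an unsuppressed channel does not open at any energy when $g^2N<F_*$. At $N=o(1/g^2)$ we may take $\theta$ arbitrarily large. In particular,
\begin{equation}
\label{eq:F2}
F_2(E)\geq\max_{r>0}\left[\frac{r^2}2-2{\cal W}(r)\right]>0\;.
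\end{equation}
No relation between the two--particle and multiparticle exponents was assumed here.

Flatness is needed only at tree level. A change of the normal ordering prescription generates terms $u_j=O(g^{8-j})$ with $j<8$. They contribute $O[(g^8\Omega)^{1-j/8}]$ to ${\cal W}$, which vanishes as $g\to0$ in the entire range $L\leq g^{-4+\delta}$. Similarly, an $O(g^2)$ shift of the higher coefficients, made to keep the vacua degenerate in the quantum theory, changes ${\cal F}$ only by $O(g^2)$.

\subsection{Two--particle processes in an explicit model}

Consider the flat potential
\begin{equation}
V=\frac12\phi^2(1-\phi^6)^2=\frac12\phi^2-\phi^8+\frac12\phi^{14}\;.
\end{equation}
Its solitons connect the vacuum $\phi=0$, where $m=1$, to $\phi_+=\pm1$, where $m_+=6$. The model of Ref.~\cite{DL} has a similar mass ratio, $m_+/m\approx7.6$. The soliton mass is
\[
M_S=\frac1{g^2}\int_0^1d\phi\,\sqrt{2V}=\frac{3}{8g^2}\;.
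\]
Equations \eqref{eq:B} and \eqref{eq:c} give
\[
B_8\approx1.6340\;,\quad c_8\approx0.19947\;,\qquad B_{14}\approx1.3125\;,\quad c_{14}\approx0.3534\;,
\]
so that $\sigma_8^2<0.448$ and $\sigma_{14}^2<0.552$. We take $r=1$, $v=1/2$ and $\ell=16$. Then
\[
2{\cal W}(1)=2\sigma_8^8+\sigma_{14}^{14}<0.0806+0.0157<0.097\;,
\]
and the Theorem yields
\begin{equation}
F_N(E)\geq\frac12\tanh\frac\theta4-0.097-\theta g^2N\;.
\end{equation}
The choice $\theta=2$ gives $F_N(E)\geq0.13-2g^2N$. The choice $\theta=20$ gives, at sufficiently small $g$,
\begin{equation}
{\cal P}_2\leq\e^{-0.40/g^2}<\e^{-M_S/m}\;.
\end{equation}
This is the Drukier--Nussinov suppression with a definite coefficient. It holds for every two--particle initial state and for all times up to $g^{-4+\delta}$.

\subsection{Other potentials and false vacuum decay}

For a general polynomial with $u_1=u_2=0$, the terms with $3\leq j\leq7$ enter ${\cal W}$ with factors $\Omega^{1-j/8}$. In a fixed box take $r=\kappa\,\Omega^{-5/8}$ with small $\kappa$. Then ${\cal W}(r)\leq C\kappa r^2$, and Eq.~\eqref{eq:main} at $\theta=1$ gives
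\begin{equation}
\label{eq:general}
F_N(E)\geq c\,\Omega^{-5/4}-g^2N\;,
\end{equation}
where $c>0$ depends only on the potential. Hence few--particle production of solitons within any fixed time is exponentially suppressed, uniformly in energy, in all these models. This includes the $\phi^4$ theory.

The potential of Ref.~\cite{DL} is not a polynomial, and its low--order Taylor coefficients are tiny but nonzero. It is an entire function bounded by $C\e^{C|\phi|^2}$, so $|u_j|\leq C^jj^{-j/2}$. Since $\sigma_j^2=O(j)$, the series~\eqref{eq:W} converges at small $r$. Thus Eq.~\eqref{eq:general} holds with a single constant $c$ for all Taylor truncations of that potential, each stabilized if necessary by a sufficiently small higher even power.

The proof never used the degeneracy of the vacua. If $\phi_+$ is a deeper vacuum, Eq.~\eqref{eq:main} bounds the probability of collision--induced false vacuum decay. For flat potentials this proves the suppression at arbitrarily high energies that was found semiclassically in Ref.~\cite{DLhigh}. The bound is continuous in the coefficients $u_j$ and stays positive as the vacua become degenerate.

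\section{Concluding remarks}
\label{sec:concl}

We have bounded the inclusive probability of soliton--antisoliton production directly in the quantum theory. The argument has two parts. The real--time Dyson series approximates the evolving state up to an exponentially small remainder, and its truncated part has too few quanta to contain a soliton pair. Neither part depends on the collision energy or on the identification of a dominant saddle point.

The bound discards all cancellations between graphs, so we do not expect it to be sharp. The value of the exponent still requires a calculation like that of Ref.~\cite{DL}, for which Eq.~\eqref{eq:intro} provides an independent check. We have not proved the Rubakov--Son--Tinyakov conjecture, only that the suppression does not rely on it.

Two extensions remain open. One is the limit $t_f\to\infty$ at fixed $g$. The other is a duration--independent exponent for generic potentials. Small--amplitude waves with a quartic interaction do not become free in one dimension, so that case presumably requires a resummation of the low--order vertices.

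\appendix

\section{The majorant kernel}
\label{app:Q}

Let $x^\pm=t\pm x$ and $s=x^+x^-$. The Wightman function is $\Delta=K_0(\zeta)/2\pi$ with $\zeta^2=-s$ and ${\rm Re}\,\zeta\geq0$. The representation
\[
K_0(\zeta)=\e^{-\zeta}\int_0^\infty\frac{\e^{-w}\,dw}{\sqrt{w(w+2\zeta)}}
\]
and the inequality $|w+2\zeta|^2\geq w^2+4|s|$ give
\begin{equation}
|\Delta|\leq I(|s|)\equiv\frac1{2\pi}\int_0^\infty\frac{\e^{-w}\,dw}{w^{1/2}(w^2+4|s|)^{1/4}}\;.
\end{equation}
Dropping $w^2$ in the denominator, we obtain $I\leq(8\pi)^{-1/2}|s|^{-1/4}$. Differentiating, dropping $\e^{-w}$ and setting $w=2|s|^{1/2}y$, we also obtain
\[
-|s|\,I'(|s|)\leq\frac1{8\pi}\int_0^\infty\frac{dy}{y^{1/2}(1+y^2)^{5/4}}=\frac1{4\pi}\;.
\]
Put $\rho_0=(\pi/8)^2$ and $\xi=\log(\rho_0/|s|)$. The two estimates imply
\begin{equation}
\label{eq:Delta}
\pi|\Delta|\leq\e^{\xi/4}\quad\mbox{at}\;\;\xi\leq0\;,\qquad\qquad
\pi|\Delta|\leq1+\xi/4\quad\mbox{at}\;\;\xi\geq0\;.
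\end{equation}

We build $Q$ from the triangle function $\tau(y)=\max(1-|y|,0)$, as in P\'olya's criterion for positive definiteness:
\begin{equation}
\label{eq:Q}
Q(z)=\frac{25}{256\sqrt{8\pi}}\int\limits_{a_+a_-\geq\rho_0}\frac{da_+\,da_-}{(a_+a_-)^{5/4}}\;
\tau\!\left(\frac{x^+}{a_+}\right)\tau\!\left(\frac{x^-}{a_-}\right),\qquad a_\pm>0\;.
\end{equation}
The kernel $Q_\eta$ is the part of this integral with $a_\pm\geq\eta$. The function $\tau$ is nonnegative and has a nonnegative Fourier transform. Hence $Q_\eta$ is nonnegative and positive definite, and so is $Q_\eta-Q_\epsilon$ at $\eta<\epsilon$. For small $\eta$,
\begin{equation}
\label{eq:Q0}
Q_\eta(0)=C\int_{\rho_0}^\infty\frac{d\rho}{\rho^{5/4}}\,\log\frac{\rho}{\eta^2}\leq C\log\frac1\eta\;.
\end{equation}
Thus $Q_\eta$ is bounded and continuous, which proves (b).

Since $\int_0^\infty da\,a^{-5/4}\tau(y/a)=\frac{16}5|y|^{-1/4}$, removing the constraint in Eq.~\eqref{eq:Q} gives
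\begin{equation}
\label{eq:Q14}
Q\leq(8\pi)^{-1/2}|s|^{-1/4}=\e^{\xi/4}/\pi\;.
\end{equation}
At $\xi\leq0$ this is an equality, because the integrand vanishes unless $a_+a_->|s|$. At $\xi>0$ we first integrate at fixed $\rho=a_+a_-/\rho_0$. With $y=\e^{-\xi}/\rho$ the result is
\begin{align}
\notag
\pi Q&=\frac{25}{256}\int_1^\infty\frac{d\rho}{\rho^{5/4}}\left[(1+y)\log\frac1y-2(1-y)\right]\\
&=\frac{25}{64}(\xi+2)+\frac{\e^{-\xi}}{64}(5\xi+14)\;.
\end{align}
This function equals $1$ at $\xi=0$. Its derivative $[25-\e^{-\xi}(9+5\xi)]/64$ increases from $1/4$ to $25/64$. Therefore
\begin{equation}
\label{eq:sandwich}
1+\frac\xi4\leq\pi Q\leq1+\frac{25}{64}\,\xi\qquad\mbox{at}\;\;\xi\geq0\;.
\end{equation}
Comparison with Eq.~\eqref{eq:Delta} proves (a).

Next, let $0<\alpha\leq1/4$ and $\omega=64\alpha/25$. We apply $y\leq\e^{y-1}$ with $y=\omega(1+25\xi/64)$ to the upper bound in Eq.~\eqref{eq:sandwich} and find
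\begin{equation}
\label{eq:Qalpha}
Q\leq\frac{\e^{\omega-1}}{\pi\omega}\,\rho_0^\alpha\,|s|^{-\alpha}\;.
\end{equation}
At $\xi\leq0$ the same bound follows from Eq.~\eqref{eq:Q14} and $\e^{\omega-1}\geq\omega$. Equations \eqref{eq:Q14} and \eqref{eq:Qalpha} show that $Q\leq c_j|x^+x^-|^{-2/j}$ for all $j\geq8$, with $c_j$ from Eq.~\eqref{eq:c}.

The sharp Hardy--Littlewood--Sobolev inequality on the line~\cite{Lieb} states that, for $j>2$,
\[
\int dy\,dy'\;\frac{|f_1(y)|\,|f_2(y')|}{|y-y'|^{2/j}}\leq B_j\,\|f_1\|_{j'}\|f_2\|_{j'}\;,
\]
with $B_j$ from Eq.~\eqref{eq:B}. We apply it first in $x^-$ and then in $x^+$, which gives the factor $c_jB_j^2$. The Jacobian in $d^2z=dx^+dx^-/2$ contributes $2^{-2}\cdot2^{2/j'}=2^{-2/j}$. This proves (c) at $j\geq8$. At $j<8$ it follows from the case $j=8$ and H\"older's inequality $\|f\|_{8/7}\leq\Omega^{1/j-1/8}\|f\|_{j'}$.

\section{Moments of the Gaussian field}
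\label{app:mom}

Here we prove Eq.~\eqref{eq:moment}. Set $\epsilon=g^{16}$. For $\eta<\epsilon$ we realize $\varphi_\eta$ as the sum of $\varphi_\epsilon$ and an independent field with covariance $Q_\eta-Q_\epsilon$.

We start with the short--distance part. Wick's theorem gives
\[
\|X_j^\eta-X_j^\epsilon\|_2^2=j!\int_{\Lambda\times\Lambda}d^2z\,d^2z'\;\big(Q_\eta^j-Q_\epsilon^j\big)(z-z')\;.
\]
The integrand vanishes unless one of the light--cone separations is smaller than $\epsilon$. By Eq.~\eqref{eq:Qalpha} with $\alpha=1/(4j)$, it is bounded by $C|x^+x^-|^{-1/4}$. The integral is therefore at most
\[
C\,\Omega\,L^{3/4}\epsilon^{3/4}\leq CL^{11/4}g^{12}\leq Cg\;.
\]
Nelson's hypercontractive inequality~\cite{Nelson} states that $\|X\|_p\leq(p-1)^{j/2}\|X\|_2$ at $p\geq2$ for any polynomial $X$ of degree $j$ in Gaussian variables. Hence
\begin{equation}
\label{eq:UV}
\|X_j^\eta-X_j^\epsilon\|_{2n/j}\leq Cg^{1/2}n^{j/2}\;.
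\end{equation}

We turn to the regular part. Let $Z$ be an independent standard normal variable and $\varsigma_\epsilon^2=Q_\epsilon(0)$. The Wick power $\wick{\varphi_\epsilon^j}$ is the average of $(\varphi_\epsilon+i\varsigma_\epsilon Z)^j$ over $Z$. Minkowski's inequality then gives
\begin{equation}
\label{eq:Xeps}
|X_j^\epsilon|\leq({\cal N}_j+A_j)^j\;,\qquad
{\cal N}_j=\Big(\int_\Lambda|\varphi_\epsilon|^j\Big)^{1/j}\;,\qquad
A_j=\varsigma_\epsilon\,\Omega^{1/j}\,\|Z\|_j\;.
\end{equation}
Moreover, $\langle{\cal N}_j\rangle\leq\langle{\cal N}_j^{\,j}\rangle^{1/j}=A_j$.

We now use Gaussian concentration~\cite{Borell}. It states that the norm of a centered Gaussian vector exceeds its mean by $\sigma y$ with probability at most $\e^{-y^2/2}$, if $\sigma^2$ bounds the variances of all linear functionals of unit norm. By $0\leq Q_\epsilon\leq Q$ and property (c), we may take $\sigma=\sigma_j$ for the norm ${\cal N}_j$. Since $\int_0^\infty2n\,y^{2n-1}\e^{-y^2/2}dy=2^nn!$, we obtain
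\begin{equation}
\label{eq:IR}
\|X_j^\epsilon\|_{2n/j}^{1/j}\leq\|{\cal N}_j+A_j\|_{2n}\leq2A_j+\sigma_j\,(2^nn!)^{1/2n}\;.
\end{equation}
By Stirling's formula, $(2^nn!)^{1/2n}=\sqrt{2n/\e}\,(1+o(1))$. Equations \eqref{eq:sigma} and \eqref{eq:Q0} give, for every $j\leq d$,
\[
A_j/\sigma_j\leq C\,\Omega^{1/8}\sqrt{\log(1/g)}\leq C\,g^{-1+\delta/4}\sqrt{\log(1/g)}=o(\sqrt n)\;.
\]
This is the step that requires $L\leq g^{-4+\delta}$. The constants $\sigma_j$ are bounded away from zero, so the term~\eqref{eq:UV} is also a relatively small correction. Adding it to the bound~\eqref{eq:IR} on $X_j^\epsilon$, we arrive at Eq.~\eqref{eq:moment}.

\section{Operator estimates}
\label{app:op}

The operator $H_j(t)$ is a sum of $j+1$ Wick monomials. Apart from the coupling $g^{j-2}u_j\lambda$, the squared $L^2$ norm of each kernel is at most
\[
C\int dx\,dx'\;h(x)h(x')\,\Delta^j(0,x-x')\leq CL\;,
\]
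because $K_0(|x|)$ is integrable to any power. Equation~\eqref{eq:Ntau} then gives
\begin{equation}
\label{eq:Hnorm}
\|H_j(t)P_n\|\leq Cg^{j-2}L^{1/2}(n+j)^{j/2}\;.
\end{equation}
This is bounded by a power of $1/g$ at $n=O(g^{-2})$, as used in Eq.~\eqref{eq:Rnorm}.

Let $\Phi$ have at most $n$ particles and lie in the domain of the free Hamiltonian. Its free evolution stays in the domain of the full Hamiltonian, so direct differentiation gives
\[
{\cal U}(t_f,t_2)\Phi-{\cal U}(t_f,t_1)\Phi=i\int_{t_1}^{t_2}dt\;{\cal U}(t_f,t)H_I(t)\Phi\;.
\]
By Eq.~\eqref{eq:Hnorm} the identity extends to all $\Phi=P_n\Phi$. The vector $\Psi_J(t)$ has a bounded number of particles and is piecewise continuously differentiable. The product rule therefore applies and gives Eq.~\eqref{eq:R}.

Finally, we justify the use of Wick's theorem in Eq.~\eqref{eq:graphs}. Smear $\hat\varphi$ in space with a smooth mollifier. All contractions become continuous functions, and Eqs.~\eqref{eq:Sigma} and \eqref{eq:graphs} hold as they stand. Now remove the smearing at fixed $g$ and $n$. The kernels of $H_j$ converge in $L^2$, so $D_nP_N$ converges in norm. By Eq.~\eqref{eq:Delta} the propagators belong locally to every $L^p$ with $p<\infty$, and the smeared propagators converge to them in these spaces. Each graph is an integral of a product of $n$ propagators over a bounded region, so it converges by H\"older's inequality. Thus the bound~\eqref{eq:Sigma}, with $\Sigma_n$ given by the unsmeared graphs, holds in the continuum theory.

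\end{document}
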